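\documentclass[a4paper,11pt,english]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry,babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Open problem}
\numberwithin{thm}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Qbar}{\bar{\Q}}

\title{Unordered Characterizations of Abelian Varieties}
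\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an abelian variety over $\Q$. As a consequence of Faltings's isogeny theorem, $A$ can be recovered up to isogeny from the function $p\mapsto\#A(\F_p)$. We show that one may forget which prime gives which value: the multiset of the integers $\#A(\F_p)$ determines the isogeny class. More generally, the unordered point counts of a geometrically irreducible variety determine all but finitely many of its local zeta functions. We also treat abelian varieties over an unspecified number field, and radicals of point counts. The proofs use the zeros of Artin $L$-functions and are unconditional.
\end{abstract}


\section{Introduction}

Let $A,A'$ be non-zero abelian varieties over $\Q$, and write $S$ for the set of primes at which both have good reduction. Faltings \cite{Faltings} proved that $A,A'$ are isogenous as soon as their Frobenius polynomials agree at almost every $p\in S$. It has since been found that much less is needed at each prime, also over number fields. The integer $\#A(\F_p)$ suffices, by an argument of Zywina \cite[th.~8.1]{Hui}. For elliptic curves its radical suffices, by a theorem of Hall and Perucca \cite{HP}, and this was extended to classes of abelian varieties by Ratazzi \cite{Ratazzi}, Perucca \cite{Perucca} and Hui \cite{Hui}.

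Each of these results compares $A$ and $A'$ at the same prime. In this paper we discard the prime and keep only the list of values. We also allow part of the list to be lost: a set of primes is called \emph{negligible} if it has $o(\sqrt x/\log x)$ elements of norm at most $x$.

\begin{thm}\label{thm1}
If $A,A'$ are abelian varieties over $\Q$ of the same dimension $g\geq1$, then the following conditions are equivalent:
\begin{enumerate}
\item $A,A'$ are $\Q$-isogenous;
\item the multisets $\{\#A(\F_p)\}_{p\in S}$ and $\{\#A'(\F_p)\}_{p\in S}$ are equal;
\item for some negligible $\Sigma\subset S$ and some injection $\s:S\setminus\Sigma\to S$, we have $\#A(\F_p)=\#A'(\F_{\s(p)})$ for every $p\in S\setminus\Sigma$.
\end{enumerate}
\end{thm}

No assumption is made on the endomorphisms or on the Galois image. The difficulty is that the Weil bounds locate $p$, given $\#A(\F_p)$, only within an interval of length about $\sqrt p$. For elliptic curves nothing better can be said about a single value, since every integer in the Hasse interval is the order of some curve over $\F_p$.

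Theorem~\ref{thm1} comes from a property of point counts in general. By a \emph{variety of dimension $d$ over $\OO_K$} we mean a separated $\OO_K$-scheme of finite type whose generic fiber is geometrically irreducible of dimension $d$.

\begin{thm}\label{thm2}
Let $X,X'$ be varieties over $\Z$ of the same dimension $d\geq1$. Suppose $\s$ is an injection from the complement of a negligible set of primes to the set of primes, and that $\#X(\F_p)=\#X'(\F_{\s(p)})$ wherever $\s$ is defined. Then, for all but finitely many $p$, we have $\#X(\F_{p^k})=\#X'(\F_{p^k})$ for every $k\geq1$.
\end{thm}

For $\s(p)=p$ this is due to Serre \cite[th.~1.3]{SerreNX}, who allows an exceptional set of density zero. Over a number field, the unordered list carries information about the field as well:

\begin{thm}\label{thm3}
Let $A,A'$ be non-zero abelian varieties over number fields $K,K'$. Suppose the multisets $\{\#A(k_\p)\}_\p$ and $\{\#A'(k_{\p'})\}_{\p'}$ become equal when a negligible set of primes is removed from each field. Then the following hold:
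\begin{enumerate}
\item $\zeta_K=\zeta_{K'}$, and $\Res_{K/\Q}A$ and $\Res_{K'/\Q}A'$ are $\Q$-isogenous;
\item if the $[K:\Q]$ conjugates of $A$ over $\Qbar$ are simple and pairwise non-isogenous, then there is an isomorphism $K\to K'$ under which $A$ becomes $K'$-isogenous to $A'$.
\end{enumerate}
\end{thm}

This may be compared with the work of Smit \cite{Smit}, who recovers a field and an isogeny class from twisted $L$-series. Our last result says that, over $\Q$, the characterization by radicals survives any rearrangement of the primes on the scale of the Hasse interval.

\begin{thm}\label{thm4}
Let $A,A'$ be elliptic curves over $\Q$, let $\Sigma\subset S$ be negligible, and let $\s:S\setminus\Sigma\to S$ be an injection with $\s(p)=p+O(\sqrt p)$. If $\#A(\F_p)$ and $\#A'(\F_{\s(p)})$ have the same prime divisors for every $p\in S\setminus\Sigma$, then $A,A'$ are $\Q$-isogenous.
\end{thm}

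The theorems are proved in section~\ref{sec:proofs}, and the idea is as follows. Fix one prime $p_0$, and count the primes $p\leq x$ with $\#X(\F_p)\equiv\#X(\F_{p_0})$ modulo $\ell^j$. If we count instead the primes for which $\#X'(\F_p)$ lies in this class, then the hypothesis shows that the answer changes by $O(\sqrt x/\log x)$. This forces all non-trivial zeros and poles off the critical line to cancel in the explicit formula, so the normalized difference is almost periodic in $\log x$ up to a decaying term. Its behavior near $x=p_0$ therefore recurs for arbitrarily large $x$. For large $x$, however, it is controlled by the density of the residue class, which tends to zero as $j\to\infty$, whereas the contribution of $p_0$ does not depend on $j$. So $p_0$ must be counted on both sides.

The almost periodicity of error terms in prime number theorems is classical \cite{Wintner}. It underlies the study of prime number races, in progressions \cite{RS} and in Galois extensions \cite{FJ}, and it was used to pass from small $x$ to large $x$ by Kaczorowski \cite{Kaczorowski}, among others. The step added here is to apply it uniformly along a shrinking sequence of conjugacy classes, which isolates a single Frobenius element. We need neither Artin's conjecture nor a Riemann hypothesis for number fields, and we do not use the analytic continuation of the $L$-series of $A$.

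The scale $\sqrt x$ comes from the critical line. It is the limit of the method, and we do not expect it to be the limit of the phenomenon. In particular, we cannot answer the following:

\begin{problem}
Does theorem~\ref{thm1} hold when $\Sigma$ is only assumed to have density zero? Does theorem~\ref{thm4} hold without the bound on $\s(p)-p$?
\end{problem}

\subsection{Notation}

We keep the following notation from here on:

\begin{itemize}
\item $p,\ell$ : rational primes
\item $K,K'$ : number fields
\item $G_K$ : absolute Galois group of $K$, with Haar probability measure $\mu$
\item $S_K$ : set of non-zero prime ideals of the ring of integers $\OO_K$
\item $k_\p$, $q_\p$ : residue field of $\p\in S_K$ and its cardinality
\item $\phi_\p$ : an arithmetic Frobenius element at $\p$
\item $\W$ : set of smooth functions $w:\R\to[0,\infty)$ with compact support in $(0,\infty)$
\item $\hat w(z)=\int w(u)e^{zu}\,du$, for $w\in\W$ and $z\in\C$
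\end{itemize}


\section{Artin $L$-functions}

\subsection{The Explicit Formula}

A \emph{Galois set} of $K$ is a subset $C\subseteq G_K$ which is open, closed and stable under conjugation. Equivalently, it is the inverse image of a union of conjugacy classes in the Galois group of a finite extension $M/K$. We regard its indicator function $1_C$ as a class function on $\Gal(M/K)$ and write $1_C=\sum_\chi c_\chi\chi$ in terms of the irreducible characters.

For $\p\in S_K$ and $k\geq1$, let $C(\p^k)\in[0,1]$ be the average of $1_C$ over the coset $\phi_\p^kI_\p$, where $I_\p$ is the inertia group. Thus $C(\p^k)=1_C(\phi_\p^k)$ when $\p$ is unramified in $M$. For $\re s>1$ we have
\[
F_C(s):=\sum_{\p,k}C(\p^k)\,\frac{\log q_\p}{q_\p^{ks}}
=-\sum_\chi c_\chi\,\frac{L'}{L}(s,\chi).
\]
Given $w\in\W$ and $t\in\R$, we consider the finite sum
\[
\psi_{C,w}(t):=\sum_{\p,k}C(\p^k)\,\frac{\log q_\p}{q_\p^{k/2}}\;w(k\log q_\p-t).
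\]
It is continuous in $t$ and vanishes for $t\ll0$. The next proposition collects the standard facts we need.

\begin{prop}\label{prop:explicit}
The function $F_C$ is meromorphic on $\C$ with simple poles, and its residues $r_C(\rho)$ have the following properties:
\begin{enumerate}
\item $r_C(\rho)=0$ unless $\rho=1$, or $0<\re\rho<1$, or $\rho\in\Z_{\leq0}$;
\item $r_C(1-\bar\rho)=r_C(\rho)$ for $0<\re\rho<1$;
\item $|r_C(-n)|\leq[K:\Q]$ for every integer $n\geq0$;
\item for $w\in\W$ and $t\geq0$ there is an absolutely convergent expansion
\[
\psi_{C,w}(t)=\sum_\rho r_C(\rho)\,\hat w(\rho-\tfrac12)\,e^{(\rho-1/2)t}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Brauer's theorem, each $L(s,\chi)$ is a product of integral powers of Hecke $L$-functions of characters of finite order (cf.~\cite[ch.~VII, \S12]{Neukirch}). This gives the continuation of $F_C$, the first assertion, and the formula
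\[
r_C(\rho)=-\sum_\chi c_\chi\ord_\rho L(s,\chi).
\]
The functional equation and complex conjugation give, for $0<\re\rho<1$,
\[
\ord_\rho L(s,\chi)=\ord_{1-\rho}L(s,\bar\chi)=\ord_{1-\bar\rho}L(s,\chi),
\]
whence the second assertion. Write $c_v$ for a complex conjugation at the real place $v$. The gamma factors in the functional equation show that
\[
\ord_{-n}L(s,\chi)=\sum_{v\text{ complex}}\chi(1)+\sum_{v\text{ real}}\frac{\chi(1)+(-1)^n\chi(c_v)}{2}-\delta_{n,0}\langle\chi,1\rangle .
\]
The right side is linear in $\chi$, so we obtain $-r_C(-n)$ on replacing $\chi$ by $1_C$. If $1\in C$, then each infinite place contributes a number in $[0,1]$ and the last term lies in $[-1,0]$. If $1\notin C$, then each infinite place contributes a number in $[0,\frac12]$ for $n$ even and in $[-\frac12,0]$ for $n$ odd, and the last term lies in $[-1,0]$ and vanishes for $n$ odd. In both cases the third assertion follows.

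The fourth assertion is the explicit formula, and by linearity it follows from the case of a Hecke $L$-function (cf.~\cite[\S5.5]{IK}). Namely, one starts from
\[
\psi_{C,w}(t)=\frac1{2\pi i}\int_{\re s=2}F_C(s)\,\hat w(s-\tfrac12)\,e^{(s-1/2)t}\,ds
\]
and moves the contour to $\re s=-\infty$, which is allowed because $w$ is supported in $(0,\infty)$ and $t\geq0$. The sum converges absolutely since a Hecke $L$-function has $O(T\log T)$ non-trivial zeros with $|\im\rho|\leq T$, while $\hat w$ decays rapidly in vertical strips and exponentially along the negative real axis.
\end{proof}

\subsection{Recurrence}

Let $C,C'$ be Galois sets of $K,K'$ respectively. For $w\in\W$ we put
\[
D_w(t):=\psi_{C',w}(t)-\psi_{C,w}(t),
\qquad
\kappa(w):=\big([K:\Q]+[K':\Q]\big)\int_0^\infty\frac{w(u)}{2\sinh(u/2)}\,du .
\]
It will be important that $\kappa(w)$ does not depend on $C,C'$.

\begin{prop}\label{prop:recurrence}
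Suppose $D_w$ is bounded on $\R$ for each $w\in\W$. Then, for each $w\in\W$,
\[
D_w(0)\geq\liminf_{t\to\infty}D_w(t)-\kappa(w).
\]
\end{prop}

\begin{proof}
Put $F=F_{C'}-F_C$ and $r=r_{C'}-r_C$. For $\re z>1/2$, integration term by term gives
\[
\int_\R D_w(t)e^{-zt}\,dt=\hat w(z)\,F(z+\tfrac12).
\]
As $D_w$ is bounded and vanishes for $t\ll0$, the left side is holomorphic for $\re z>0$. For any given $z$ we have $\hat w(z)\neq0$ if $w\neq0$ is supported in a short enough interval. Hence $r(\rho)=0$ for $\re\rho>1/2$. By the first two parts of proposition~\ref{prop:explicit}, the only poles of $F$ are then on the line $\re s=1/2$ and in $\Z_{\leq0}$.

For $t\geq0$ the explicit formula now reads $D_w(t)=P(t)+R(t)$, where
\[
P(t)=\sum_{\tau\in\R}r(\tfrac12+i\tau)\,\hat w(i\tau)\,e^{i\tau t},
\qquad
R(t)=\sum_{n\geq0}r(-n)\,\hat w(-n-\tfrac12)\,e^{-(n+1/2)t}.
\]
Since $\sum_{n\geq0}e^{-(n+1/2)u}=1/(2\sinh(u/2))$, the third part of proposition~\ref{prop:explicit} gives $|R(t)|\leq\kappa(w)e^{-t/2}$.

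The series $P$ converges absolutely. Dirichlet's approximation theorem, applied to larger and larger finite sets of frequencies $\tau$, therefore yields a sequence $t_i\to\infty$ with $P(t_i)\to P(0)$. Then $D_w(t_i)\to P(0)$ too, so $P(0)$ is real and at least $\liminf_{t\to\infty}D_w(t)$. We conclude because $|D_w(0)-P(0)|\leq\kappa(w)$.
\end{proof}


\section{Rearranging the primes}

\subsection{Shuffles}

A \emph{shuffle} from $K$ to $K'$ is an injection $\s:S_K\setminus\Sigma\to S_{K'}$ with the following properties:
\begin{enumerate}
\item[(a)] $\Sigma$ is negligible;
\item[(b)] $q_{\s(\p)}=q_\p+O(\sqrt{q_\p})$;
\item[(c)] the image of $\s$ omits $O(\sqrt x/\log x)$ primes of norm at most $x$.
\end{enumerate}

\begin{lem}\label{lem:automatic}
If $K=K'=\Q$, then (c) follows from (a) and (b).
\end{lem}

\begin{proof}
Choose $c>0$ with $\s(p)\leq p+c\sqrt p$. Every prime $p\leq x-c\sqrt x$ outside $\Sigma$ has $\s(p)\leq x$. So the number of omitted primes up to $x$ is at most $\pi(x)-\pi(x-c\sqrt x)+o(\sqrt x/\log x)$. This is $O(\sqrt x/\log x)$ by the Brun--Titchmarsh inequality, which says that an interval of length $y\geq2$ contains $O(y/\log y)$ primes.
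\end{proof}

We say that $\s$ \emph{matches} the Galois sets $C,C'$ if $C(\p)=C'(\s(\p))$ for all but finitely many $\p\notin\Sigma$. We measure the size of $C$ by
\[
\|C\|:=\mu(C)+\mu(\{\g\in G_K:\g^2\in C\}).
\]

\begin{prop}\label{prop:large}
Let $\s$ be a shuffle and $w\in\W$. There is a constant $c(\s,w)$ such that, whenever $\s$ matches $C,C'$, the function $D_w$ is bounded on $\R$ and
\[
\liminf_{t\to\infty}D_w(t)\geq-c(\s,w)\,\|C\|.
\]
\end{prop}

\begin{proof}
It suffices to study $D_w(t)$ as $t\to\infty$. In what follows the implied constants depend only on $K,K',\s,w$, while the terms $o(1)$ may also depend on $C,C'$. Choose $b>1$ such that $w$ is supported in $[0,\log b]$. A pair $(\p,k)$ contributes to $\psi_{C,w}(t)$ only if $e^t\leq q_\p^k\leq be^t$, and then its contribution is non-negative and $O(te^{-t/2})$. The same is true over $K'$.

There are $O(te^{t/3})$ such pairs with $k\geq3$, so they contribute $o(1)$.

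Next let $k=2$. Over $K'$ there are $O(e^{t/2}/t)$ pairs, so their contribution to $D_w(t)$ is non-negative and bounded. Over $K$, the Chebotarev density theorem shows that $O((\|C\|+o(1))e^{t/2}/t)$ of the pairs have $C(\p^2)\neq0$. These contribute $O(\|C\|)+o(1)$.

Finally let $k=1$. The primes in $\Sigma$ contribute $o(1)$ by (a). The primes of $K'$ omitted by $\s$ make a non-negative contribution, which is bounded by (c). For $t$ large, the remaining primes contribute
\begin{equation}\label{eqn:paired}
\sum_{\p\notin\Sigma}C(\p)\big(u_t(q_{\s(\p)})-u_t(q_\p)\big),
\qquad\text{where}\quad
u_t(y)=\frac{\log y}{\sqrt y}\,w(\log y-t).
\end{equation}
By (b), a non-zero term has $q_\p\leq2be^t$ once $t$ is large. The derivative of $u_t$ is $O(te^{-3t/2})$, so (b) and the mean value theorem show that each term is $O(te^{-t})$. By the Chebotarev density theorem again, the number of $\p$ with $q_\p\leq2be^t$ and $C(\p)\neq0$ is $O((\mu(C)+o(1))e^t/t)$. Thus (\ref{eqn:paired}) is $O(\|C\|)+o(1)$. Adding the contributions gives both assertions.
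\end{proof}

\subsection{Isolating One Prime}

For a Galois set $C$ of $K$ and an integer $q\geq2$, let
\[
n_C(q):=\sum_{q_\p^k=q}\frac{C(\p^k)}{k},
\]
where the sum is over pairs $(\p,k)$. The following proposition turns information about all large primes, taken in the wrong order, into information about a given one.

\begin{prop}\label{prop:transfer}
Suppose a shuffle $\s$ matches $C_j,C'_j$ for each $j\geq1$, and that $\|C_j\|\to0$. Then, for every integer $q\geq2$,
\[
\liminf_{j\to\infty}\big(n_{C'_j}(q)-n_{C_j}(q)\big)\geq0 .
\]
\end{prop}

\begin{proof}
Choose $w\in\W$ with $w\leq1$ and $w(\log q)=1$, whose support contains the logarithm of no other positive integer. Then $\psi_{C,w}(0)=n_C(q)\log q/\sqrt q$ for every Galois set $C$. Propositions~\ref{prop:recurrence} and \ref{prop:large} give
\[
\frac{\log q}{\sqrt q}\big(n_{C'_j}(q)-n_{C_j}(q)\big)\geq-c(\s,w)\,\|C_j\|-\kappa(w).
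\]
Letting $j\to\infty$, we see that the lower limit of the left side is at least $-\kappa(w)$. The left side does not depend on $w$, and $\kappa(w)\to0$ as the support of $w$ shrinks to $\log q$.
\end{proof}


\section{Point counts}

In this section we construct the sequences $C_j$ to which proposition~\ref{prop:transfer} will be applied.

\subsection{Varieties}

Let $X$ be a variety of dimension $d\geq1$ over $\OO_K$, and write $N_X(\p^k)$ for the number of points of its fiber at $\p$ over the extension of $k_\p$ of degree $k$. All but finitely many fibers are geometrically irreducible of dimension $d$, and for these the theorem of Lang and Weil \cite{LW} gives $N_X(\p^k)=q_\p^{kd}+O(q_\p^{k(d-1/2)})$, uniformly in $\p$ and $k$. In particular,
\begin{equation}\label{eqn:LW}
N_X(\p)^{1/d}=q_\p+O(\sqrt{q_\p}).
\end{equation}

Fix $\ell$, and define a continuous class function $h_X:G_K\to\Z_\ell$ by
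\[
h_X(\g)=\sum_i(-1)^i\Tr\big(\g^{-1}\mid H^i_c(X_{\bar K},\Q_\ell)\big).
\]
By the trace formula there is a finite set $T_X\subset S_K$ outside of which these representations are unramified and $h_X(\phi_\p^k)=N_X(\p^k)$ for every $k\geq1$ (cf.~\cite[ch.~4 and ch.~9]{SerreNX}). For $n\in\Z$ and $j\geq1$ we obtain a Galois set
\[
C_{X,n,j}:=\{\g\in G_K: h_X(\g)\equiv n \bmod \ell^j\},
\]
which comes from an extension unramified outside $T_X$. If $\p\notin T_X$, then $C_{X,n,j}(\p^k)$ is $1$ when $N_X(\p^k)\equiv n\bmod\ell^j$ and is $0$ otherwise.

\begin{lem}\label{lem:noatoms}
For every $n\in\Z$ we have $\|C_{X,n,j}\|\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
We must show that $Z_k=\{\g:h_X(\g^k)=n\}$ has measure zero for $k=1,2$, and we argue as in \cite[ch.~5]{SerreNX}. The image of $G_K$ acting on the cohomology is a compact $\ell$-adic Lie group, on which $\g\mapsto h_X(\g^k)-n$ is an analytic function. The zero set of such a function either has measure zero or has non-empty interior. In the second case the Chebotarev density theorem gives infinitely many $\p$ with $\phi_\p\in Z_k$, and so with $N_X(\p^k)=n$. This contradicts the Lang--Weil estimate, since $d\geq1$.
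\end{proof}

For a prime power $q$ and $n\in\Z$, let $m_X(q,n)$ be the number of ring homomorphisms $\OO_K\to\F_q$ for which the resulting $\F_q$-scheme $X\otimes_{\OO_K}\F_q$ has exactly $n$ rational points.

\begin{prop}\label{prop:local}
Let $X,X'$ be varieties of positive dimension over $\OO_K,\OO_{K'}$, and let $\s$ be a shuffle from $K$ to $K'$ such that $N_X(\p)=N_{X'}(\s(\p))$ wherever $\s$ is defined. If $p$ lies below no prime of $T_X$ or $T_{X'}$, then $m_X(q,n)\leq m_{X'}(q,n)$ for every power $q$ of $p$ and every $n\in\Z$.
\end{prop}

\begin{proof}
The shuffle matches $C_j=C_{X,n,j}$ and $C'_j=C_{X',n,j}$ for every $j$, and $\|C_j\|\to0$ by lemma~\ref{lem:noatoms}.

Write $q=p^a$. If $q_\p^k=q$, then $\p$ is the kernel of exactly $a/k$ homomorphisms $\OO_K\to\F_q$, and all homomorphisms arise in this way. There are finitely many such pairs $(\p,k)$, so for $j$ large the congruence $N_X(\p^k)\equiv n\bmod\ell^j$ holds for one of them only if it is an equality. Therefore $a\,n_{C_j}(q)=m_X(q,n)$ for $j$ large, and likewise for $X'$. Now apply proposition~\ref{prop:transfer}.
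\end{proof}

\subsection{Radicals}

Let $A$ be an elliptic curve over $\Q$. If $p\neq\ell$ is a prime of good reduction, then $\#A(\F_p)\equiv\det(1-\phi_p\mid A[\ell])\bmod\ell$. So $\ell$ divides $\#A(\F_p)$ exactly when $\phi_p$ fixes a non-zero point of $A[\ell]$. The following lemma takes the place of lemma~\ref{lem:noatoms}.

\begin{lem}\label{lem:sieve}
Let $m\geq1$, and let $B_j$ be the set of $\g\in G_\Q$ which fix no non-zero point of $A[\ell]$ for any prime $\ell\leq j$ not dividing $m$. Then $\|B_j\|\to0$ as $j\to\infty$.
\end{lem}

\begin{proof}
If $\g^2\in B_j$, then $\g\in B_j$, so it is enough to show $\mu(B_j)\to0$.

If $A$ has no complex multiplication, then the image of $G_\Q$ in $\prod_\ell\GL_2(\Z_\ell)$ is open \cite[th.~3]{Serre72}. If $A$ has complex multiplication by an order $\OO$ in a field $E$, then the image of $G_E$ in $\prod_\ell(\OO\otimes\Z_\ell)^\times$ is open \cite[\S4.5, cor.]{Serre72}. Let $\Lambda$ be the set of all sufficiently large primes $\ell\nmid m$, where in the second case we keep only those which split in $E$. Let $U_\ell$ be $\GL_2(\F_\ell)$ in the first case, and in the second let it be $(\OO/\ell\OO)^\times$, which is the diagonal subgroup for a suitable basis. Then the image of $G_\Q$ in $\prod_{\ell\in\Lambda}\GL_2(\F_\ell)$ contains $\prod_{\ell\in\Lambda}U_\ell$ and normalizes it.

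In each coset of $U_\ell$ in its normalizer, a proportion at least $1/\ell$ of the matrices have the eigenvalue $1$. Indeed, in $\GL_2(\F_\ell)$ there are $\ell^3-2\ell$ such matrices out of $(\ell^2-1)(\ell^2-\ell)$. Among the diagonal or the antidiagonal matrices, there are at least $\ell-1$ out of $(\ell-1)^2$. Averaging over the cosets of $\prod_{\ell\in\Lambda} U_\ell$, we obtain
\[
\mu(B_j)\leq\prod_{\ell\in\Lambda,\ \ell\leq j}\Big(1-\frac1\ell\Big),
\]
and this tends to zero because $\Lambda$ has positive density.
\end{proof}


\section{Proofs of the Theorems}\label{sec:proofs}

We regard an abelian variety over $K$ as a variety over $\OO_K$ by means of its N\'eron model. Finite sets of primes are negligible, so the primes of bad reduction can always be added to the exceptional sets. The proofs proceed in four steps:
\begin{enumerate}
\item We show that an injection preserving point counts is a shuffle, and deduce theorems~\ref{thm2} and \ref{thm1}.
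\item Over number fields, we recover the zeta function and the Weil restriction.
\item We recover the field from the Weil restriction, which completes theorem~\ref{thm3}.
\item We reduce theorem~\ref{thm4} to the theorem of Hall and Perucca.
\end{enumerate}

\subsubsection*{Step 1}

Let $X,X',\s$ be as in theorem~\ref{thm2}. Applying (\ref{eqn:LW}) to both varieties gives
\[
p+O(\sqrt p)=\s(p)+O\big(\sqrt{\s(p)}\big),
\]
and hence $\s(p)=p+O(\sqrt p)$. By lemma~\ref{lem:automatic}, $\s$ is a shuffle.

Suppose $p\notin T_X\cup T_{X'}$, and let $q=p^k$ and $n=\#X(\F_q)$. There is only one homomorphism $\Z\to\F_q$, so $m_X(q,n)=1$. Proposition~\ref{prop:local} then gives $m_{X'}(q,n)=1$, which says that $\#X'(\F_q)=n$. This proves theorem~\ref{thm2}.

In theorem~\ref{thm1}, the implications $1\Rightarrow2\Rightarrow3$ are clear. Suppose condition 3 holds. By theorem~\ref{thm2}, the reductions of $A,A'$ at $p$ have the same zeta function for all but finitely many $p$. By Weil's theorem, the Frobenius polynomial is determined by the zeros of this function which have absolute value $p^{-1/2}$. So $A,A'$ have the same Frobenius polynomial at all but finitely many primes, and they are $\Q$-isogenous by \cite[\S5, cor.~2]{Faltings}.

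\subsubsection*{Step 2}

Under the hypothesis of theorem~\ref{thm3}, there is a bijection $\s$ between the complements of negligible subsets of $S_K$ and $S_{K'}$ which preserves point counts. Let $g=\dim A$. By (\ref{eqn:LW}) and the prime ideal theorem, the number of $\p$ in the domain of $\s$ with $\#A(k_\p)\leq y$ is asymptotic to $g\,y^{1/g}/\log y$. The same count for $A'$ shows that $\dim A'=g$. As in step 1, it now follows from (\ref{eqn:LW}) that $\s$ and $\s^{-1}$ satisfy (b), so both are shuffles. Two applications of proposition~\ref{prop:local} give, for all but finitely many $p$,
\begin{equation}\label{eqn:equal}
m_A(p^k,n)=m_{A'}(p^k,n)\qquad\text{for all }k\geq1,\ n\in\Z.
\end{equation}

Summing (\ref{eqn:equal}) over $n$ with $k=1$, we find that $K,K'$ have the same number of primes of degree one over almost every $p$. By the Chebotarev density theorem, the permutation characters of $G_\Q$ on $\Hom(K,\Qbar)$ and $\Hom(K',\Qbar)$ are equal. Thus $\zeta_K=\zeta_{K'}$ and $[K:\Q]=[K':\Q]$.

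Next, $\sum_n n\,m_A(p^k,n)$ is the number of $\F_{p^k}$-points of the N\'eron model of $A$ viewed as a scheme over $\Z$. So (\ref{eqn:equal}) shows that the zeta function
\[
\prod_{\p\mid p}Z(A_\p,T^{\deg\p})
\]
is the same for $A$ and $A'$. Here $A_\p$ is the fiber at $\p$ and $\deg\p=[k_\p:\F_p]$. For almost all $p$, the factor corresponding to the zeros of absolute value $p^{-1/2}$ is
\[
\prod_{\p\mid p}\det\big(1-T^{\deg\p}\phi_\p\mid V_\ell A\big)=\det\big(1-T\phi_p\mid V_\ell(\Res_{K/\Q}A)\big),
\]
because the Tate module of the Weil restriction is induced from $V_\ell A$ (cf.~\cite[\S1]{Milne}). Faltings's theorem now provides a $\Q$-isogeny $f:\Res_{K/\Q}A\to\Res_{K'/\Q}A'$. This proves the first part of theorem~\ref{thm3}.

\subsubsection*{Step 3}

Over $\Qbar$ the two Weil restrictions are the products $\prod_\iota A^\iota$ and $\prod_{\iota'}A'^{\,\iota'}$ of the conjugates, indexed by the embeddings of $K$ and of $K'$. The group $G_\Q$ permutes the factors as it permutes the embeddings. The factor indexed by $\iota$ is defined over $\iota(K)$, and as such it is the base change of $A$ along $\iota$.

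Suppose the $A^\iota$ are simple and pairwise non-isogenous. Then they are the only non-zero simple abelian subvarieties of their product, and $f$ maps them bijectively to the non-zero simple abelian subvarieties of $\prod_{\iota'}A'^{\,\iota'}$. Each $A'^{\,\iota'}$ contains one of the latter, and equals it since both have dimension $g$. As $[K:\Q]=[K':\Q]$, the relation $f(A^\iota)=A'^{\,\iota'}$ defines a bijection $\iota\mapsto\iota'$.

This bijection commutes with $G_\Q$ because $f$ is defined over $\Q$. Hence $\iota$ and $\iota'$ have the same stabilizer, that is, $\iota(K)=\iota'(K')$. The restriction $f:A^\iota\to A'^{\,\iota'}$ is an isogeny defined over this field. So $(\iota')^{-1}\circ\iota:K\to K'$ is an isomorphism as required in the second part of theorem~\ref{thm3}.

\subsubsection*{Step 4}

Let $A,A',\s$ be as in theorem~\ref{thm4}, so that $\s$ is a shuffle by lemma~\ref{lem:automatic}. Fix $p\in S$ and put $n=\#A(\F_p)$. Let $C_j$ be the set of $\g\in G_\Q$ such that, for each prime $\ell\leq j$ other than $p$,
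\[
\g\text{ fixes a non-zero point of }A[\ell]\quad\Longleftrightarrow\quad\ell\mid n .
\]
Define $C'_j$ in the same way using $A'$ and the same $n$. These are Galois sets coming from extensions unramified at $p$, and $C_j(p)=1$. The hypothesis on prime divisors shows that $\s$ matches $C_j,C'_j$. Moreover, $C_j$ is contained in the set $B_j$ of lemma~\ref{lem:sieve} with $m=pn$, so $\|C_j\|\to0$.

Proposition~\ref{prop:transfer} with $q=p$ gives $C'_j(p)=1$ for all large $j$. Since $p\in S$ was arbitrary, we have shown that
\[
\ell\mid\#A(\F_p)\quad\Longleftrightarrow\quad\ell\mid\#A'(\F_p)
\qquad\text{for all }p\in S\text{ and all }\ell\neq p .
\]
The theorem of Hall and Perucca \cite{HP} states that $A,A'$ are $\Q$-isogenous if this equivalence holds for all $\ell$ in an infinite set and all $p$ in a set of density one. We take for the former any infinite set of primes of density zero, and for the latter its complement in $S$. This proves theorem~\ref{thm4}.~~Q.E.D.


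\begin{thebibliography}{99}
\small

\bibitem{Faltings}
G.~Faltings, \emph{Finiteness theorems for abelian varieties over number fields}, in: Arithmetic Geometry (G.~Cornell and J.~H.~Silverman, eds.), Springer, 1986, 9--27.

\bibitem{FJ}
D.~Fiorilli and F.~Jouve, \emph{Distribution of Frobenius elements in families of Galois extensions}, J. Inst. Math. Jussieu \textbf{23} (2024).

\bibitem{HP}
C.~Hall and A.~Perucca, \emph{Radical characterizations of elliptic curves}, arXiv:1109.2440; see also \emph{On the prime divisors of the number of points on an elliptic curve}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 1--3.

\bibitem{Hui}
T.~Hui, \emph{A radical characterization of abelian varieties}, arXiv:1708.07899.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Kaczorowski}
J.~Kaczorowski, \emph{A contribution to the Shanks--R\'enyi race problem}, Quart. J. Math. Oxford \textbf{44} (1993), 451--458.

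\bibitem{LW}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem{Milne}
J.~S.~Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190.

\bibitem{Neukirch}
J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{Perucca}
A.~Perucca, \emph{The prime divisors of the number of points on abelian varieties}, arXiv:1310.1007.

\bibitem{Ratazzi}
N.~Ratazzi, \emph{Classe d'isog\'enie de vari\'et\'es ab\'eliennes pleinement de type GSp}, arXiv:1211.4387.

\bibitem{RS}
M.~Rubinstein and P.~Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{Serre72}
J-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{SerreNX}
J-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

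\bibitem{Smit}
H.~Smit, \emph{$L$-series and isogenies of abelian varieties}, arXiv:1901.06894.

\bibitem{Wintner}
A.~Wintner, \emph{On the distribution function of the remainder term of the prime number theorem}, Amer. J. Math. \textbf{63} (1941), 233--248.

\end{thebibliography}

\end{document}
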